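# Absence of eigenvalues of Stark operators with potentials in the optimal range of Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Stark operator $-\Delta+x_1+V$ in dimension $d\ge2$ has no real eigenvalues if $V\in L^p(\mathbb R^d)$ with $d/2\le p\le (d+3)/2$ and $p>1$. The potential may be large and complex. If it is real, the wave operators exist and are unitary. For every $p>(d+3)/2$, there are smooth real potentials of arbitrarily small $L^p$ norm which create an eigenvalue.

**Keywords:** Stark operator, embedded eigenvalues, Birman–Schwinger principle, Carleman estimate, variation norm.

**MSC (2020):** 35P25, 35J10, 35B60, 47A40, 81Q10.

## 1. Introduction

A quantum particle in $\mathbb R^d$, $d\ge2$, exposed to a constant electric field and to a further potential $V$, is described by the Stark Hamiltonian
$$H_V:=-\Delta+x_1+V\qquad\text{in }L^2(\mathbb R^d).$$
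The field accelerates the particle towards $x_1=-\infty$. The spectrum of $H_0$ is absolutely continuous and fills the real line. We ask which perturbations can create an eigenvalue embedded in it.

Without the field, the answer in the scale of Lebesgue spaces is known. Ionescu and Jerison [7] excluded positive eigenvalues for $V\in L^{d/2}$ and constructed such eigenvalues with $V\in L^p$, $p>(d+1)/2$. Koch and Tataru [16] closed the gap by reaching $p=(d+1)/2$. The corresponding scattering theory is developed in [5, 8].

With the field, the classical results are those of Avron and Herbst [2], Herbst [6] and Yajima [25]. Their model hypothesis is $|V(x)|\lesssim(1+|x|)^{-1/2-\varepsilon}$, and the power $1/2$ is critical already on the line [18, 20]. Sahbani [22] imposes conditions on $\partial_1V$ instead. Adachi, Itakura, Ito and Skibsted [1] prove a Rellich theorem for sums of a differentiable long-range term, a pointwise short-range term and a compactly supported singular term. Unweighted Lebesgue conditions appear in the work of Korotyaev and Safronov [17], which concerns non-real eigenvalues for $d=3$. To our knowledge, it has remained open for $d\ge2$ which spaces $L^p$ exclude embedded eigenvalues. This paper settles that question.

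Write $n:=d-1$, $x=(x_1,x')$ and $L^aL^b:=L^a(\mathbb R_{x_1};L^b(\mathbb R^n_{x'}))$. We call $(a,b)$ an *admissible pair* if
$$1\le a\le b<\infty,\qquad \frac1a+\frac nb<2\le\frac4a+\frac nb ,$$
or if $d\ge3$ and $a=b=d/2$ (the *Sobolev pair*). A complex function $V$ is *admissible* if it is a finite sum of functions from spaces $L^aL^b$ with admissible pairs.

**Theorem 1.** *Let $V$ be admissible, $\lambda\in\mathbb R$, and $\Omega=\{x_1<L\}$ with $-\infty<L\le\infty$. If $u\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$ solves $(-\Delta+x_1+V)u=\lambda u$ in $\Omega$, then $u=0$. In particular, $H_V$ has no real eigenvalues.*

The choice $a=b$ gives all $V\in L^p$ with
$$\frac d2\le p\le\frac{d+3}2,\qquad p>1. \tag{1}$$
In three dimensions, the theorem thus covers $L^{3/2}+L^3$. The choice $a=2$ with $b$ large gives the model hypothesis above. No smallness, regularity or pointwise decay is required. On the other hand, we do not treat the smooth long-range terms allowed in [1, 22].

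For real potentials we can describe the whole spectrum.

**Theorem 2.** *Let $V$ be real and admissible. Then $H_V$ is self-adjoint, and the wave operators $\operatorname{s-lim}_{t\to\pm\infty}e^{itH_V}e^{-itH_0}$ exist and are unitary. In particular, the spectrum of $H_V$ is purely absolutely continuous. Moreover, for $p$ as in (1) and $q=2p/(p-1)$,*
$$\sup_{z\notin\mathbb R}\|(H_V-z)^{-1}\|_{L^{q'}\to L^q}<\infty .$$

The decay condition cannot be relaxed, even for small potentials.

**Theorem 3.** *For every $N\ge1$ there is a real $V_N\in C^\infty(\mathbb R^d)$ such that $0$ is an eigenvalue of $H_{V_N}$ and*
$$|V_N(x)|\le \frac{C_d}{N+|x_1|^{1/2}+|x'|^2}.$$
*Consequently, $V_N\to0$ in $L^aL^b$ whenever $4/a+n/b<2$, in particular in $L^p$ for every $p>(d+3)/2$.*

**Remark.** For $d\ge3$ the lower bound in (1) is optimal as well. If $p<d/2$, there are nonzero $u\in C_0^\infty$ with $\Delta u/u\in L^p$ [13], and these violate the conclusion of Theorem 1.

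The proofs rest on two ingredients. The first is an estimate of oscillatory kernels. It shows that the free equation, written as an ordinary differential equation in the momentum along the field, is driven by a path of finite $r$-variation with $r<2$ (or any $r>2$ for the Sobolev pair). Young's integration theory then gives resolvent and Carleman estimates at the same time. The second is the Birman–Schwinger principle on the real axis, combined with Kato's smoothness theory [11].

The exponent $2(d+3)/(d+1)$ is familiar from eigenfunction bounds for the Hermite operator near its turning points [14]. There the endpoint was reached by Jeong, Lee and Ryu [9] for $d\ge3$ (see [24] for $d=2$). Their gain between different scales has a counterpart in (9) below. Variation spaces were used for dispersive estimates in [15], and the separation of long and short variations is standard [10]. We also use the slab argument of Kenig, Ruiz and Sogge [12]. The example in Theorem 3 adapts those of [4, 7].

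Section 2 defines $H_V$. The variation estimate is proved in Section 3 and applied to the free resolvent in Section 4. Section 5 contains the Birman–Schwinger principle, and Section 6 the proofs of the theorems.

## 2. The maximal realisation

For $1\le a\le b\le\infty$, put
$$Y_{a,b}:=L^{a_*}L^{b_*},\qquad \frac1{a_*}=\frac12+\frac1{2a},\qquad \frac1{b_*}=\frac12+\frac1{2b},$$
and let $X_{a,b}$ be the dual mixed-norm space. Fix a finite set $\mathcal P$ of admissible pairs such that $V\in\mathcal V:=\sum_{\mathcal P}L^aL^b$, and set
$$Y:=Y_{1,\infty}+\sum_{\mathcal P}Y_{a,b},\qquad X:=Y^*=X_{1,\infty}\cap\bigcap_{\mathcal P}X_{a,b}.$$
These norms are translation invariant and monotone in the modulus of the function. The space $C_0^\infty$ is dense in $Y$. The symbol $\|\cdot\|$ denotes a Hilbert space norm or the associated operator norm, and $(\cdot,\cdot)$ is antilinear in the first entry.

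Write $V=\widetilde WW$ with $W=|\widetilde W|=|V|^{1/2}$. Hölder's inequality and duality give
$$\|Vu\|_Y\le\|V\|_{\mathcal V}\|u\|_X,\qquad \|Wu\|\le\|V\|_{\mathcal V}^{1/2}\|u\|_X,\qquad \|\widetilde Wg\|_Y\le\|V\|_{\mathcal V}^{1/2}\|g\|. \tag{2}$$
Since admissible exponents are finite, dominated convergence gives
$$\|1_{E_j}V\|_{\mathcal V}\to0\quad\text{whenever }1_{E_j}\to0\text{ a.e.} \tag{3}$$

We have $H^1\subset X$, and hence $Y\subset H^{-1}$. For the Sobolev pair this is Sobolev's inequality. For the other pairs, insert $\|e^{t\Delta}\|_{L^2\to X_{a,b}}\lesssim t^{-(1/a+n/b)/4}$ into $(1-\Delta)^{-1/2}=c\int_0^\infty t^{-1/2}e^{-t}e^{t\Delta}dt$. By (2) and (3), $|V|$ is therefore form-bounded with respect to $-\Delta$ with relative bound zero.

We define $H_V$ on
$$\mathsf D(H_V):=\{u\in L^2\cap H^1_{\rm loc}:\ (-\Delta+x_1+V)u\in L^2\}.$$

Suppose $u\in L^2\cap H^1_{\rm loc}$ and $h=(-\Delta+x_1+V)u\in L^2$ on a set $\Omega$ as in Theorem 1. Let $\theta=\theta(x_1)\in C_0^\infty((-\infty,L))$ be real. Test the equation with $\theta^2\theta_1(x'/R)^2u$, where $\theta_1$ is a cut-off. Using the form bound and letting $R\to\infty$, we get
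$$\|\nabla(\theta u)\|^2\lesssim\int\big((1+|x_1|)\theta^2+\theta'^2\big)|u|^2+\|\theta h\|^2. \tag{4}$$

## 3. A variation estimate

Let $(k,\eta)$ be the variables dual to $(x_1,x')$, and let $\mathfrak h:=L^2(\mathbb R^n_\eta)$. With the unitary Fourier transform, set
$$(\mathcal Uf)(k):=e^{-iS(k,\cdot)}\hat f(k,\cdot),\qquad S(k,\eta):=\tfrac13k^3+k|\eta|^2 .$$
The map $\mathcal U:L^2(\mathbb R^d)\to L^2(\mathbb R;\mathfrak h)$ is unitary. It is also an isomorphism of $\mathcal S$ and of $\mathcal S'$, and $\mathcal UH_0\mathcal U^{-1}=i\partial_k$. Replacing $f$ by $\bar f$ reflects $k$, so the two half-lines $\pm k>0$ can be treated alike.

The $r$-variation of a function $F:\mathbb R\to\mathfrak h$ is
$$[F]_r:=\sup_{k_0<\dots<k_N}\Big(\sum_j\|F(k_{j+1})-F(k_j)\|^r\Big)^{1/r}.$$

**Proposition 1.** *Let $(a,b)$ be admissible or equal to $(1,\infty)$. For $f\in L^2\cap Y_{a,b}$ put $F(k):=\int_0^k\mathcal Uf(s)\,ds$. Then*
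$$[F]_r\lesssim\|f\|_{Y_{a,b}}.$$
*This holds for every $r>2$ in the case of the Sobolev pair, and for some $r<2$ in all other cases.*

For a scalar kernel $m(k,s)$, define $\operatorname{Op}(m)$ by
$$(g,\operatorname{Op}(m)f):=\iint m(k,s)\,(\mathcal Ug(k),\mathcal Uf(s))\,dk\,ds .$$
We write $t:=k-s$ and, for $x_1,y_1\in\mathbb R$ and $\rho\ge0$,
$$I_m(x_1,y_1,\rho):=\iint e^{i\Psi}m\,dk\,ds,\qquad \Psi:=\frac{k^3-s^3}3+kx_1-sy_1-\frac\rho t .$$
Let $A\ge B\ge1$ and $T>0$. We say that a smooth $m$ is *of type* $(A,B,T)$ if:

- on its support, $A/2\le k\le2A$, $B/2\le s\le2B$, and $t$ has a fixed sign with $T/4\le|t|\le4T$;
- in the variables $(t,s)$, we have $|\partial_t^l\partial_s^jm|\le C_{j,l}T^{-l}B^{-j}$.

We use van der Corput's lemma [23, Ch. VIII]: if $j\ge2$ and $|\Phi^{(j)}|\ge\Lambda$ on an interval, then $|\int e^{i\Phi}q|\lesssim\Lambda^{-1/j}(\sup|q|+\operatorname{Var}q)$ over that interval.

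**Lemma 1.** *If $m$ is of type $(A,B,T)$, then $|I_m|\lesssim(AB)^{-1/2}$ uniformly in $x_1,y_1,\rho$.*

*Proof.* We may assume $m\neq0$, so that $A\lesssim B+T$. If $TB^2\le1$, then $A\lesssim B$, and the trivial bound $|I_m|\lesssim TB\le B^{-1}$ suffices.

Let $TB^2\ge1$. Completing the square gives $\Psi=t(s-s_0(t))^2+\Phi(t)$, where
$$s_0(t)=-\frac t2-\frac{x_1-y_1}{2t},\qquad \Phi(t)=\frac{t^3}{12}+\frac{t(x_1+y_1)}2-\frac{(x_1-y_1)^2+4\rho}{4t}.$$
Hence $I_m=\int e^{i\Phi(t)}q(t,s_0(t))\,dt$, with
$$q(t,v):=\int e^{it(s-v)^2}m\,ds=c\,|t|^{-1/2}\int e^{iv\omega-i\omega^2/(4t)}\,\widehat m(t,\omega)\,d\omega .$$
Here the Fourier transform is taken in $s$. It satisfies $|\partial_t^l\widehat m|\lesssim T^{-l}B(1+B|\omega|)^{-4}$. Since $TB^2\ge1$, we obtain
$$|q|+T|\partial_tq|+B|\partial_vq|\lesssim T^{-1/2}. \tag{5}$$

Let $E$ be the set of $t$ with $T/4\le|t|\le4T$, $B/4\le s_0(t)\le4B$ and $s_0(t)+t\ge A/4$. For $t\notin E$, we have $|s-s_0(t)|\ge B/4$ on the support of $m$. Two integrations by parts give $|q|\lesssim B(TB^2)^{-2}$. These $t$ therefore contribute $O(T^{-1}B^{-3})$. This is $O(A^{-1})$, because $TB^3\ge\max\{B,T\}$.

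The set $E$ is a union of boundedly many intervals on which $s_0$ is monotone. By (5), the variation of $q(t,s_0(t))$ on each of them is $O(T^{-1/2})$. On $E$ we also have
$$t\,\Phi''(t)\le\frac{t^2}2-\frac{(2s_0+t)^2}2=-2s_0(s_0+t)\le-\frac{AB}8 .$$
Van der Corput's lemma bounds the contribution of $E$ by $C(T/AB)^{1/2}T^{-1/2}$. ∎

**Lemma 2.** *Let $m$ be bounded and compactly supported, with $t$ of fixed sign and $T/4\le|t|\le4T$ on its support. Put $\widetilde m:=(T/|t|)^{n/2}m$ and $N_1:=\sup(|I_m|+|I_{\widetilde m}|)$. Let $N_0$ be the norm of the integral operator with kernel $m$ in $L^2(\mathbb R)$. Then, for $1\le a\le b\le\infty$,*
$$\|\operatorname{Op}(m)\|_{Y_{a,b}\to X_{a,b}}\lesssim N_0^{1-1/a}N_1^{1/a}\,T^{-n/(2b)} .$$

*Proof.* The norm in $L^2$ is $N_0$. For fixed $x_1,y_1$, the operator acts in $x'$ as the Fourier multiplier $(2\pi)^{-1}I_m(x_1+|\eta|^2,y_1+|\eta|^2,0)$. Its norm $L^1L^2\to L^\infty L^2$ is therefore at most $N_1$.

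Performing the Gaussian integral in $\eta$ shows that its full kernel is $c\,T^{-n/2}I_{\widetilde m}(x_1,y_1,|x'-y'|^2/4)$. So the norm $L^1\to L^\infty$ is $O(T^{-n/2}N_1)$.

Now apply the Riesz–Thorin theorem for mixed norms [3] to these three bounds, with weights $1-\frac1a$, $\frac1a-\frac1b$ and $\frac1b$. ∎

Put $\sigma:=1-\frac1a-\frac n{2b}$. If $m$ is of type $(A,B,T)$ with $A\le8B$, then $N_0\lesssim T$ and $N_1\lesssim\min\{A^{-1},TA\}$. Hence
$$\|\operatorname{Op}(m)\|_{Y_{a,b}\to X_{a,b}}\lesssim T^\sigma\min\{A^{-1},TA\}^{1/a}. \tag{6}$$
The same holds with $A=1$ for any $m$ as in Lemma 2 with $|m|\lesssim1$ and support in $[-2,2]^2$. If $m$ is of type $(A,B,A)$, then $N_0\lesssim(AB)^{1/2}$, so
$$\|\operatorname{Op}(m)\|_{Y_{a,b}\to X_{a,b}}\lesssim(AB)^{\frac12-\frac1a}A^{-\frac n{2b}} . \tag{7}$$

*Proof of Proposition 1.* Choose a real $\beta\in C_0^\infty((\frac12,2))$ with $\sum_{i\in\mathbb Z}\beta(2^{-i}k)=1$ for $k>0$. Put $\beta_i(k)=\beta(2^{-i}k)$ for $i\ge1$, and $\beta_0(k)=1-\sum_{i\ge1}\beta_i(|k|)$. Set
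$$\phi_i:=\beta_i\,\mathcal Uf,\qquad F_i(k):=\int_{-\infty}^k\phi_i,\qquad e_i:=F_i(+\infty).$$
By the reflection symmetry, it suffices to estimate $F_0$ and $\sum_{i\ge1}F_i$.

*Step 1: a single block.* Let $A=2^i$. In this step we assume only that $1\le a\le b\le\infty$ and $1/a+n/b<2$, which means $\sigma>-1/(2a)$. For $0\le\nu\le1/a$, the right side of (6) is at most $(T/A)^\delta A^{-\gamma}$, where
$$\delta=\sigma+\nu,\qquad\gamma=1/a-\sigma-3\nu .$$
If $\sigma>0$, take $\nu=0$. Then $\delta>0$ and $\gamma=\frac2a+\frac n{2b}-1$. If $\sigma\le0$, take $\nu$ slightly larger than $-\sigma$. Then $\delta>0$ and $\gamma>0$.

For real $\zeta\in C_0^\infty(\mathbb R)$ and $T\le A$, we have
$$\|\zeta(\cdot/T)*\phi_i\|^2=T\,(f,\operatorname{Op}(m)f),\qquad m=\beta_i(k)\beta_i(s)\psi(t/T),$$
where $\psi\in C_0^\infty$ is the autocorrelation of $\zeta$. Split $m$ by the factors $\beta(\pm t/T')$ with dyadic $T'\lesssim T$, and apply (6) to each piece. This gives
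$$\|\zeta(\cdot/T)*\phi_i\|\lesssim T^{1/2}(T/A)^{\delta/2}A^{-\gamma/2}\|f\|_{Y_{a,b}}. \tag{8}$$

Take a real $\varrho\in C_0^\infty$ of integral one, and put $\varrho_T=T^{-1}\varrho(\cdot/T)$. Then, with uniform convergence,
$$F_i=\varrho_A*F_i+\sum_{T\le A\text{ dyadic}}D_T,\qquad D_T:=(\varrho_{T/2}-\varrho_T)*F_i=\zeta(\cdot/T)*\phi_i ,$$
where $\zeta\in C_0^\infty$ is determined by $\zeta'=2\varrho(2\,\cdot)-\varrho$.

Every smooth $D:\mathbb R\to\mathfrak h$ satisfies
$$[D]_r\lesssim T^{-1/r}\big(\|D\|_{L^r}+T\|D'\|_{L^r}\big).$$
Indeed, on partition intervals shorter than $T$, apply Hölder's inequality to $D'$. On longer ones, bound each endpoint value by the Sobolev inequality on an adjacent subinterval of length $T$.

Since $D_T$ is supported in an interval of length $O(A)$, estimate (8) for $\zeta$ and $\zeta'$ gives, for $r\le2$,
$$[D_T]_r\lesssim(T/A)^{\frac\delta2+\frac12-\frac1r}A^{-\gamma/2}\|f\|_{Y_{a,b}} .$$
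Similarly, $[\varrho_A*F_i]_r\le\|\varrho_A*\phi_i\|_{L^1}\lesssim A^{-\gamma/2}\|f\|_{Y_{a,b}}$. Therefore, for $r<2$ close to $2$,
$$[F_i]_r\lesssim2^{-i\gamma/2}\|f\|_{Y_{a,b}}. \tag{$*$}$$
When $\gamma>0$, summation over $i$ proves the proposition. This covers $(1,\infty)$. It leaves only the Sobolev pair and the pairs with $4/a+n/b=2$.

*Step 2: gluing the blocks.* Suppose that, for $i,i'\ge1$ and some $\delta_0>0$,
$$[F_i]_r\lesssim\omega_i,\qquad|(e_i,e_{i'})|\lesssim2^{-\delta_0|i-i'|}\omega_i\omega_{i'} .$$
We claim that $[\sum_{i\ge1}F_i]_r\lesssim\|\omega\|_{\ell^{\min\{r,2\}}}$.

For an interval $I$, let $J(I)$ be the set of $i$ with $[2^{i-1},2^{i+1}]\subset I$. The increment of $\sum F_i$ over $I$ equals $\sum_{J(I)}e_i$ plus the increments of at most four further functions $F_i$. By Schur's test, $\|\sum_{J(I)}e_i\|^2\lesssim\sum_{J(I)}\omega_i^2$. For the intervals of a partition, the sets $J(I)$ are disjoint. Summing the $r$-th powers proves the claim.

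*Step 3: the case $4/a+n/b=2$.* Here $a>2$, $\sigma=1/a$, $\gamma=0$ and $a_*\le b_*<2$. For $f,g\in L^2\cap Y_{a,b}$ and $i,i'\ge1$, we have
$$|(e_i(f),e_{i'}(g))|\lesssim2^{-(\frac12-\frac1a)|i-i'|}\,\|f\|_{Y_{a,b}}\|g\|_{Y_{a,b}}. \tag{9}$$
This follows from (7) if $|i-i'|\ge4$, and from $(*)$ otherwise.

Normalise $\|f\|_{Y_{a,b}}=1$, and put $\kappa=(n+6)/4$. For $j\in\mathbb Z$, let $f^j$ be the part of $f$ where $2^{-\kappa(j+1)}<|f|\le2^{-\kappa j}$. Let $c_j=\|f^j\|_{Y_{a,b}}$. Since $a_*\le b_*$, the reverse Minkowski inequality in $L^{a_*/b_*}$ gives $\sum_jc_j^{b_*}\le1$.

Let $\mu=1\pm\varepsilon$ with $\varepsilon$ small. The space $L^{a_*/\mu}L^{b_*/\mu}$ is of the form $Y_{\tilde a,\tilde b}$ with $1\le\tilde a\le\tilde b$ and $\tilde\sigma>0$. In general,
$$\frac2a+\frac n{2b}-1=\frac4{a_*}+\frac n{b_*}-2\kappa ,$$
so $\tilde\gamma=2\kappa(\mu-1)$. The norm of $f^j$ in this space is comparable to $2^{\kappa(\mu-1)j}c_j^\mu$. Applying $(*)$ with the better of the two signs yields
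$$[F_i(f^j)]_r\lesssim2^{-\kappa\varepsilon|i-j|}c_j^{1-\varepsilon}. \tag{10}$$

Fix $\varepsilon$ with $b_*/(1-\varepsilon)<2$. Then fix $r\in[b_*/(1-\varepsilon),2)$ so close to $2$ that (10) holds. The sequence
$$\omega_i:=\sum_j2^{-\kappa\varepsilon|i-j|/2}c_j^{1-\varepsilon}$$
has bounded $\ell^r$ norm, and $[F_i]_r\lesssim\omega_i$. Estimate $(e_i(f^j),e_{i'}(f^l))$ by the geometric mean of the bounds from (9) and (10), and sum over $j,l$. This gives the second hypothesis of Step 2, which completes this case.

*Step 4: the Sobolev pair.* Now $Y_{a,b}=L^{q'}$ with $q=2d/(d-2)$, and $\sigma=-1/d$. The right sides of (6) and (7) are bounded, respectively, by
$$\min\{TA^2,(TA^2)^{-1}\}^{1/d}\qquad\text{and}\qquad A^{-2/d}. \tag{11}$$
Let $P_i$ be smooth dyadic multipliers in $k$ that equal one on the support of $\beta_i$. Put $\omega_i=\|P_if\|_{L^{q'}}$. Since $1<q'<2$, the Littlewood–Paley inequality gives
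$$\|\omega\|_{\ell^2}\lesssim\|f\|_{L^{q'}}. \tag{12}$$
The first expression in (11) has a bounded sum over dyadic $T$. The argument of Step 1 thus gives $[D_T]_2\lesssim\omega_i$ and $[\varrho_A*F_i]_2\lesssim\omega_i$.

Next, $\|D_T(k_0)\|^2=(P_if,\operatorname{Op}(m)P_if)$ with
$$m=\zeta\Big(\frac{k_0-k}T\Big)\zeta\Big(\frac{k_0-s}T\Big)\beta_i(k)\beta_i(s).$$
For the piece of $m$ with $|t|\sim T'$, we have $N_0\lesssim T'$ and $N_1\lesssim\min\{A^{-1},T'T\}$. The bound $A^{-1}$ survives the two factors $\zeta$: by Fourier inversion, they only average $I_m$ over translations of $x_1,y_1$ against measures of bounded mass. Lemma 2 gives
$$\|D_T(k_0)\|^2\lesssim\omega_i^2\sum_{T'}T'^{-1/d}\min\{A^{-1},T'T\}^{2/d}\lesssim(T/A)^{1/d}\omega_i^2 .$$
For $r>2$ we have $[D]_r\le[D]_2^{2/r}(2\sup\|D\|)^{1-2/r}$. Summing over $T$ gives $[F_i]_r\lesssim\omega_i$. The second hypothesis of Step 2 follows from the second bound in (11), and (12) finishes the proof. ∎

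By density, every $f\in Y$ satisfies $\mathcal Uf=F'$ for a unique continuous $F:\mathbb R\to\mathfrak h$ with $F(0)=0$. This function has limits $F(\pm\infty)$, and $\sup\|F\|\lesssim\|f\|_Y$.

## 4. The free resolvent

For $\varepsilon\ge0$ and $\tau>0$, consider the kernels
$$r_\varepsilon^\pm(k,s):=1_{\{\pm(s-k)>0\}}\,e^{-\varepsilon|s-k|},\qquad m_\tau^\pm(k,s):=1_{\{0<\pm k<\pm s\}}\,e^{\tau(k^2-s^2)} .$$
Write $\|\alpha\|_{BV}=\sup|\alpha|+\operatorname{Var}\alpha$.

**Proposition 2.** *The operators $\operatorname{Op}(r_\varepsilon^\pm)$ and $\operatorname{Op}(m_\tau^\pm)$ are bounded from $Y$ to $X$, uniformly in $\varepsilon$ and $\tau$. Moreover,*
$$\|\operatorname{Op}(\alpha_1\otimes\alpha_2)\|_{Y\to X}\lesssim\|\alpha_1\|_{BV}\|\alpha_2\|_{BV}.$$

*Proof.* Let $f,g\in\mathcal S$. Integration by parts gives $\|\int\alpha F'\|\lesssim\|\alpha\|_{BV}\|f\|_Y$, which proves the last assertion.

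For the other kernels, put $G(k)=\int m(k,s)F'(s)\,ds$. Integration by parts gives
$$G(k)=\pm\int_0^\infty e^{-v}\big(F(\varphi_v(k))-F(k)\big)\,dv. \tag{13}$$
For $r_\varepsilon^\pm$, we have $\varphi_v(k)=k\pm v/\varepsilon$, read as $\pm\infty$ when $\varepsilon=0$. For $m_\tau^\pm$, we have $\varphi_v(k)=\pm\sqrt{k^2+v/\tau}$ on $\pm k>0$, and $G=0$ on the other half-line. Each $\varphi_v$ is monotone. Hence $\sup\|G\|+[G]_r\le3[F]_r$ on either half-line.

Young's inequality [19, Thm. 1.16] states that, for $\widetilde F\in C^1$, continuous $G$ and $1/r_1+1/r_2>1$,
$$\Big|\int_J(\widetilde F',G)\,dk\Big|\le C_{r_1,r_2}[\widetilde F]_{r_1}\big(\sup\|G\|+[G]_{r_2}\big)$$
on any interval $J$. Apply it with $\widetilde F'=\mathcal Ug$. By Proposition 1, this bounds $(g,\operatorname{Op}(m)f)$ for every combination of the spaces $Y_{a,b}$, except when both correspond to the Sobolev pair.

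In that remaining case, cut $k$ and $s$ sharply at $\pm2$. These cut-offs are bounded multipliers in $L^{q'}$. If $k$ and $s$ lie in different intervals, then $m$ is a product $\alpha_1(k)\alpha_2(s)$ with uniformly bounded $BV$ norms. If both lie in $[-2,2]$, decompose dyadically in $t$ and sum (11) with $A=1$.

By symmetry, it remains to treat $k,s>2$. Insert $\sum_{i,i'\ge1}\beta_i(k)\beta_{i'}(s)$, and pass to the adjoint when $i<i'$. The factors $e^{-\varepsilon|t|}$ and $e^{-\tau|t|(k+s)}$ satisfy the derivative bounds of Section 3 uniformly in $\varepsilon,\tau$. The terms with $|i-i'|\ge4$ are summable by the second bound in (11). For $|i-i'|\le3$, decompose dyadically in $t$ and sum the first bound in (11). Then sum over $i,i'$ using (12) and the Schwarz inequality. ∎

Formula (13) for $\mathcal U\operatorname{Op}(m)f$ remains valid for all $f\in Y$, by uniform convergence.

Let $\Pi_\pm$ be the closed upper and lower half-planes, with boundary points denoted by $\lambda\pm i0$. For $z\in\Pi_\pm$, put
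$$R_0(z):=\pm i\operatorname{Op}\big(1_{\{\pm(s-k)>0\}}e^{iz(s-k)}\big).$$
The dependence on $\operatorname{Re}z$ is a conjugation by a translation in $x_1$. Hence
$$\sup_{z\in\Pi_\pm}\|R_0(z)\|_{Y\to X}<\infty,\qquad(H_0-z)R_0(z)f=f. \tag{14}$$
By density, $R_0(z)$ is weakly continuous in $z$.

For non-real $z$, the operator $R_0(z)$ is the resolvent of $H_0$. Moreover, $H_0-z$ is injective on $\mathcal S'$, because $e^{-izk}$ is not tempered. The identity $|\operatorname{Im}z|\,\|R_0(z)f\|^2=|\operatorname{Im}(f,R_0(z)f)|$ and duality give
$$\|R_0(z)\|_{Y\to L^2}+\|R_0(z)\|_{L^2\to X}\lesssim|\operatorname{Im}z|^{-1/2}. \tag{15}$$

At $\lambda=0$, we have, first for $f\in\mathcal S$ and then by density for $f\in Y$,
$$\mathcal UR_0(\pm i0)f=i\big(F(\pm\infty)-F\big),\qquad \operatorname{Im}(f,R_0(\pm i0)f)=\pm\tfrac12\|F(+\infty)-F(-\infty)\|^2. \tag{16}$$

We need two weighted estimates. The first is uniform in the weight but presupposes exponential decay. The second will supply that decay.

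**Lemma 3.** *Let $\tau>0$.*

*(i) If $H_0u=f$, $e^{-\tau x_1}u\in X$ and $e^{-\tau x_1}f\in Y$, then $\|e^{-\tau x_1}u\|_X\le C\|e^{-\tau x_1}f\|_Y$, with $C$ independent of $\tau$.*

*(ii) There is a linear operator $Q:Y\to X$ such that $Qf=R_0(+i0)f$ whenever $F(+\infty)=F(-\infty)$, and*
$$\|Qf\|_X\le C_\tau\|f\|_Y,\qquad\|e^{-\tau x_1}Qf\|_X\le C_\tau\|e^{-\tau x_1}f\|_Y .$$

*Proof.* Put $(E_\tau f)(x)=e^{-\tau(x_1+\tau^2)}f(x_1+\tau^2,x')$. Then $E_\tau H_0=(H_0-2\tau\partial_1)E_\tau$.

(i) The tempered distribution $G=\mathcal UE_\tau u$ solves $i(\partial_k-2\tau k)G=\mathcal UE_\tau f$. The right side is the derivative of a continuous function. After pairing with a test function in $\eta$, the solution $G$ is therefore continuous in $k$.

On each half-line, $i\,\mathcal U\operatorname{Op}(m_\tau^+-m_\tau^-)E_\tau f$ is a bounded solution of the same equation. The difference is a multiple of $e^{\tau k^2}$, and it vanishes by temperedness. Thus $E_\tau u=i\operatorname{Op}(m_\tau^+-m_\tau^-)E_\tau f$, and Proposition 2 applies.

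(ii) Let $\chi(k)=\sqrt{2\tau/\pi}\int_{-\infty}^ke^{-2\tau s^2}ds$, which is an entire function. Define
$$Q:=R_0(+i0)-i\operatorname{Op}\big((1-\chi)\otimes1\big).$$
The stated identity and the unweighted bound follow at once.

For $f\in C_0^\infty$, suppressing $\eta$, we have
$$\widehat{Qf}(k)=i\Big(\int_k^\infty-(1-\chi(k))\int_{-\infty}^\infty\Big)e^{i(S(k)-S(s))}\hat f(s)\,ds .$$
This function is entire in $k$. For real $k,s$ and $0\le v\le\tau$,
$$i\big(S(k-iv)-S(s-iv)\big)=i\big(S(k)-S(s)\big)-iv^2(k-s)+v(k^2-s^2).$$
Since $\hat f$ decreases rapidly in horizontal strips, both integrals may be taken along the horizontal line through $k-iv$.

We also have $|\chi(k-iv)-1_{\{k>0\}}|\le C_\tau e^{-2\tau k^2}$. It follows that $\widehat{Qf}(k-iv,\eta)$ decreases rapidly in $(k,\eta)$, uniformly in $v\in[0,\tau]$. We may therefore shift the contour in the inverse Fourier transform, and we obtain
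$$E_\tau Qf=\operatorname{Op}\big(im_\tau^+-im_\tau^-+\alpha\otimes e^{-\tau s^2}\big)E_\tau f,\qquad \alpha(k)=ie^{\tau k^2}\big(\chi(k-i\tau)-1_{\{k>0\}}\big).$$
The function $\alpha$ has bounded variation, so Proposition 2 gives the weighted bound. For general $f$, approximate $(1+e^{-\tau x_1})f$ in $Y$ by test functions. ∎

## 5. The Birman–Schwinger principle

For $z\in\Pi_\pm$, define the Birman–Schwinger operator in $L^2$ by
$$K_z:=WR_0(z)\widetilde W .$$

**Lemma 4.** *The operator $K_z$ is compact and norm continuous on $\Pi_\pm$, and $\|K_z\|\to0$ as $|z|\to\infty$.*

*Proof.* By (2), (3) and (14), we may assume that $V$ is bounded and compactly supported. We treat $\Pi_+$; the other case is analogous.

For $\operatorname{Im}z>0$, we have $K_z=i\int_0^\infty e^{izt}We^{-itH_0}\widetilde W\,dt$. The kernel of $e^{-itH_0}$ is [2, 17]
$$(4\pi it)^{-d/2}\exp i\Big(\frac{|x-y|^2}{4t}-\frac{t(x_1+y_1)}2-\frac{t^3}{12}\Big).$$
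The third $t$-derivative of the phase is at most $-1/2$. By van der Corput's lemma, the part $t>N$ of the integral has Hilbert–Schmidt norm $O(N^{-d/2})$, uniformly in $z$. The part $t<1/N$ has norm $O(1/N)$.

The remaining part is the Laplace transform of a continuous Hilbert–Schmidt-valued function on a compact interval. It has all the asserted properties on $\Pi_+$, by the Riemann–Lebesgue lemma. Now let $N\to\infty$. The boundary values agree with $K_{\lambda+i0}$ by weak continuity. ∎

**Lemma 5.** *We have $\mathsf D(H_V)\subset X$. If $z\notin\mathbb R$ and $1+K_z$ is invertible, then $H_V-z$ is bijective and*
$$(H_V-z)^{-1}=R_0(z)-R_0(z)\widetilde W(1+K_z)^{-1}WR_0(z). \tag{17}$$
*If $V$ is real, then $H_V$ is self-adjoint.*

*Proof.* Fix $z\notin\mathbb R$ with $1+K_z$ invertible; such $z$ exist by Lemma 4. Let $u\in\mathsf D(H_V)$ and $h=(H_V-z)u$. Put $u_R=\theta(x_1/R)u$, where $\theta\in C_0^\infty(\mathbb R)$ equals one near the origin.

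By (4), $u_R\in H^1\subset X$. Also by (4), the norm of $\nabla u$ on $\{|x_1|\lesssim R\}$ is $O(R^{1/2})$. Hence $h_R:=(H_V-z)u_R\to h$ in $L^2$.

Since $H_0-z$ is injective on $\mathcal S'$, we have $u_R=R_0(z)(h_R-Vu_R)$. Multiplying by $W$ gives $(1+K_z)Wu_R=WR_0(z)h_R$. Letting $R\to\infty$, we find
$$Wu=(1+K_z)^{-1}WR_0(z)h\in L^2,\qquad u=R_0(z)(h-Vu)\in X. \tag{18}$$
This proves the inclusion, the injectivity of $H_V-z$, and (17) on its range.

Conversely, let $h\in L^2$, and let $u$ be the right side of (17) applied to $h$. Then $u\in L^2\cap X$ by (14) and (15), and (18) holds. So $u$ solves the differential equation. It belongs to $H^1_{\rm loc}$ because $Vu\in Y\subset H^{-1}$.

Finally, let $V$ be real and $|z|$ large. Expanding (17) in a Neumann series shows that its adjoint is $(H_V-\bar z)^{-1}$. Hence $H_V$ is self-adjoint. ∎

For large potentials, $K_{\lambda\pm i0}$ need not be a contraction. The next lemma replaces that property.

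**Lemma 6.** *Let $u\in X$, and let $h\in Y$ be supported in $\{x_1\ge\ell\}$. Put $f=h-Vu$. Assume that $F(+\infty)=F(-\infty)$ and $u=R_0(+i0)f$. Then $u=0$ in $\{x_1<\ell\}$.*

*Proof.* Put $M_0=\|h\|_Y+\|Vu\|_Y$.

We first prove exponential decay. Fix $\tau>0$. By Lemma 3(ii), $u=Qf$. Let $w_R=\min\{e^{-\tau x_1},e^{\tau R}\}$. Split $f$ at $x_1=-R$. Use the weighted bound for the part in $x_1>-R$ and the unweighted bound for the other part. This gives
$$\|w_Ru\|_X\le2C_\tau\|w_Rf\|_Y .$$
By (3), we can choose $M\ge|\ell|$ with $4C_\tau\|1_{\{x_1<-M\}}V\|_{\mathcal V}\le1$. Then
$$\|w_Ru\|_X\le\tfrac12\|w_Ru\|_X+2C_\tau e^{\tau M}M_0 .$$
The left side is finite, because $w_R$ is bounded. Letting $R\to\infty$ shows that $e^{-\tau x_1}u\in X$. Hence also $e^{-\tau x_1}f\in Y$.

Now let $C$ be the constant in Lemma 3(i). By (3), there are points $-\infty=\ell_0<\ell_1<\dots<\ell_N=\ell$ with
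$$2C\|1_{\{\ell_{j-1}<x_1<\ell_j\}}V\|_{\mathcal V}\le1\qquad(j=1,\dots,N).$$
Suppose that $u=0$ for $x_1<\ell_{j-1}$, which is no restriction when $j=1$. Lemma 3(i) gives
$$\|e^{-\tau(x_1-\ell_j)}u\|_X\le\tfrac12\|e^{-\tau(x_1-\ell_j)}u\|_X+CM_0 .$$
So the left side stays bounded as $\tau\to\infty$. This forces $u=0$ for $x_1<\ell_j$, and induction on $j$ completes the proof. ∎

**Corollary 1.** *If $V$ is real, then $1+K_z$ is invertible for all $z\in\Pi_\pm$, and $\sup_{z\in\Pi_\pm}\|(1+K_z)^{-1}\|<\infty$.*

*Proof.* By Lemma 4 and the Fredholm alternative, it is enough to prove injectivity. Let $K_z\phi=-\phi$. Put $f=-\widetilde W\phi$ and $u=R_0(z)f$. Then $Wu=\phi$ and $f=-Vu$.

If $z$ is not real, then $u\in\mathsf D(H_V)$ and $H_Vu=zu$. Self-adjointness gives $u=0$.

If $z=\lambda\pm i0$, translate in $x_1$ so that $\lambda=0$. The number $(f,u)=-\int V|u|^2$ is real. By (16), $F(+\infty)=F(-\infty)$, and therefore $u=R_0(+i0)f=R_0(-i0)f$. Lemma 6, with $h=0$ and arbitrary $\ell$, gives $u=0$.

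In both cases $\phi=0$. ∎

## 6. Proofs

*Proof of Theorem 1.* After a translation in $x_1$, we may assume $\lambda=0$. Fix $\ell<L$. Choose a smooth $\theta(x_1)$ that equals one for $x_1\le\ell$ and vanishes for $x_1\ge\ell'$, where $\ell<\ell'<L$.

By (4), $v=\theta u$ belongs to $\mathsf D(H_V)$, and $h=H_Vv\in L^2$ is supported in the slab $\ell\le x_1\le\ell'$. Thus $h\in L^1L^2=Y_{1,\infty}\subset Y$. By Lemma 5, $v\in X$.

Put $f=h-Vv\in Y$. The equation $H_0v=f$ means that $\mathcal Uv=c-iF$ for some $c\in\mathfrak h$. The function $\mathcal Uv$ is square integrable and has limits at $\pm\infty$, so both limits vanish. Therefore $F(+\infty)=F(-\infty)$, and $v=R_0(+i0)f$ by (16).

Lemma 6 gives $u=0$ for $x_1<\ell$. Since $\ell<L$ is arbitrary, $u=0$. ∎

*Proof of Theorem 2.* Self-adjointness is part of Lemma 5. By Corollary 1, formula (17) holds for all non-real $z$. Adding $(p,p)$ to $\mathcal P$, we obtain the resolvent bound from (2), (14) and (17).

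Recall that a closed operator $W$ is $H$-smooth if $\int_{\mathbb R}\|W(H-\lambda\mp i\varepsilon)^{-1}g\|^2d\lambda\le C\|g\|^2$ for all $\varepsilon>0$. By [21, Thm. XIII.25], this is equivalent to
$$\sup_{z\notin\mathbb R}|\operatorname{Im}z|\,\|W(H-z)^{-1}\|^2<\infty .$$
So $W$ is $H_0$-smooth by (15). Since $W(H_V-z)^{-1}=(1+K_z)^{-1}WR_0(z)$, Corollary 1 shows that $W$ and $\widetilde W$ are $H_V$-smooth. Moreover, (18) gives
$$(H_Vu,v)=(u,H_0v)+(\widetilde Wu,Wv),\qquad u\in\mathsf D(H_V),\ v\in\mathsf D(H_0).$$
Kato's theorem ([11], [21, Thm. XIII.24]) states that the wave operators exist and are unitary whenever such an identity holds with $\widetilde W$ being $H_V$-smooth and $W$ being $H_0$-smooth. ∎

*Proof of Theorem 3.* The Airy function satisfies $\mathrm{Ai}''(t)=t\,\mathrm{Ai}(t)$ and has no zeros in $[-1,\infty)$. Choose a smooth positive function $g$ on $\mathbb R$ with
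$$g(t)=1+\int_t^{-1}\mathrm{Ai}(s)^2\,ds\quad(t\le-1),\qquad g(t)=\sqrt t\quad(t\ge1).$$
The Airy asymptotics show that $g(t)\asymp1+|t|^{1/2}$ and that $g'$ and $g''$ are bounded.

The function $g'\mathrm{Ai}'/\mathrm{Ai}$ is smooth and bounded. Indeed, it equals $-\mathrm{Ai}\,\mathrm{Ai}'$ for $t\le-1$, and $\mathrm{Ai}'/\mathrm{Ai}\sim-\sqrt t$ as $t\to+\infty$.

Put $\Lambda=N+g(x_1)+|x'|^2$ and $u=\mathrm{Ai}(x_1)\Lambda^{-d}$. Direct differentiation gives $(-\Delta+x_1+V_N)u=0$, where
$$V_N=-d\,\frac{g''+2n+2g'\mathrm{Ai}'/\mathrm{Ai}}{\Lambda}+d(d+1)\,\frac{g'^2+4|x'|^2}{\Lambda^2}.$$
This potential is real and smooth, and $|V_N|\le C_d/\Lambda$.

For $b>n/2$, we have
$$\|\Lambda(x_1,\cdot)^{-1}\|_{L^b}\lesssim(N+|x_1|^{1/2})^{-1+n/(2b)} .$$
If $4/a+n/b<2$, the right side belongs to $L^a(\mathbb R)$, and its norm tends to zero as $N\to\infty$. In particular $\Lambda^{-1}\in L^{2d}$, so $u\in L^2$. ∎
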